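\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}[section]
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\title{Distinct Prime Divisors of Consecutive Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g(n)$ be the largest $k$ for which $n+1,\ldots,n+k$ can be assigned
distinct prime divisors. Grimm conjectured that such an assignment exists
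whenever these integers are all composite. Ramachandra, Shorey, and
Tijdeman proved in 1975 that $g(n)\gg(\log n/\log\log n)^3$. We prove that
$g(n)\gg(\log n)^4/(\log\log n)^{19}$; the conjecture itself remains open.
The main step is an incidence bound between the integers of an interval
and one residue class for each prime. Intersections of residue classes are
converted into congruences between rational points of the plane, and these
are counted by an arithmetic form of degree reduction. The same estimate
shows that one class for each prime between $N^{0.51}$ and $2N^{0.51}$
always covers at least $N^{0.99-o(1)}$ integers up to $N$. This is progress
on a problem of Green, for which the Cauchy--Schwarz inequality gives the
exponent $0.98$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

For a positive integer $n$, let $g(n)$ be the largest integer $k$ for which
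there are distinct primes $p_1,\ldots,p_k$ with
\[
 p_i\mid n+i\qquad(1\leq i\leq k).
\]
Grimm~\cite{Gri69} conjectured in 1969 that $g(n)\geq k$ whenever
$n+1,\ldots,n+k$ are all composite; see also~\cite[Problem~B32]{Guy04}.
The strongest lower bound that we know in the literature is
$g(n)\gg(\log n/\log\log n)^3$, due to Ramachandra, Shorey, and
Tijdeman~\cite{RST75}. We gain a further power of $\log n$.

\begin{introtheorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all sufficiently
large $n$,
\[
 g(n)\geq c\,\frac{(\log n)^4}{(\log\log n)^{19}}.
\]
\end{introtheorem}

This proves Grimm's conjecture for every run of composite numbers of at
most the displayed length. It falls short of the full conjecture, because
gaps between primes are not known to be so short. We have not tried to
optimize the power of $\log\log n$.

The new ingredient concerns arbitrary residue classes. Write
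$[N]=\{1,\ldots,N\}$. Let $\cP$ be a finite set of primes, and let an
integer $a_p$ be given for each $p\in\cP$. For $S\subseteq[N]$, put
\[
 \ell_p=\{y\in[N]:y\equiv a_p\ (\mathrm{mod}\ p)\},\qquad
 I(S,\cP)=\sum_{p\in\cP}\abs{S\cap\ell_p}.
\]

\begin{introtheorem}\label{thm:incidence}
For every $N\geq2$, every $S\subseteq[N]$, every finite set $\cP$ of
primes, and every choice of the residues $a_p$,
\[
 I(S,\cP)\ll\bigl(\abs S+\abs\cP\bigr)N^{1/4}(\log N)^{3/4}.
\]
\end{introtheorem}

Counting pairs of points in a common class gives this bound with
$N^{1/3+o(1)}$ in place of $N^{1/4}(\log N)^{3/4}$. That exponent
corresponds to the cube in the earlier bound for $g(n)$. Our argument also
bounds the union of the classes from below.

\begin{introtheorem}\label{thm:union}
Fix $1/2\leq\alpha<1$. For all sufficiently large $N$ and every choice of
residues $a_p$ for the primes $N^\alpha<p<2N^\alpha$,
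\[
 \abs[\Big]{\bigcup_p\ell_p}\gg_\alpha\frac{N^{3/2-\alpha}}{(\log N)^{3/2}}.
\]
\end{introtheorem}

Green~\cite[Problem~43]{Gre} asks whether this union has size
$N^{1-o(1)}$ when $\alpha=0.51$. Theorem~\ref{thm:union} gives
$N^{0.99-o(1)}$ and leaves the full question open.

The proofs use no computation. Theorems~\ref{thm:incidence}
and~\ref{thm:union} need only classical tools. Theorem~\ref{thm:main} uses,
in addition, Matveev's lower bound for linear forms in logarithms.

\subsection{Main ideas and contributions}\label{sec:ideas}

The difficult primes are those between $\sqrt N$ and $N$. Consider $M$
primes of size about $P$ in this range. Each class has at most about
$K=N/P$ elements in $[N]$, and two classes meet at most once. The trivial
bound for the number of intersecting pairs is $M^2$, and it is attained
when all classes pass through one point. Theorem~\ref{thm:pairs} lowers
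the bound to about $M\sqrt{MK}$ once points of very large multiplicity are
excluded. Its proof has three components.

\begin{enumerate}
\item \emph{Lifts with prime labels.} Each class is represented by
  $O(K)$ rational points on a vertical line. An intersection of two
  classes gives congruences between their points, modulo a new prime. A
  random choice of the vertical lines makes these primes large and nearly
  distinct (Lemmas~\ref{lem:numerators} and~\ref{lem:neighbors}).
\item \emph{Arithmetic degree reduction.} A polynomial with small integer
  coefficients is made to vanish on a random sample of the points. If
  there are many intersections, the numerator of its value at an unsampled
  point has too many prime divisors to be nonzero
  (Proposition~\ref{prop:reduction}).
\item \emph{Translation of factors.} The set of lifts is invariant under
  vertical translation by integers. This forces a factor of the polynomial
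  through a suitable point to have small degree, and such a factor
  accounts for few intersections (Proposition~\ref{prop:degree}).
\end{enumerate}

\subsection{Related work}\label{sec:related}

\subsubsection{Grimm's function}

After the first estimates of Grimm~\cite{Gri69}, Erd\H os and
Selfridge~\cite{ES71} obtained a lower bound of order $\log n$. Cijsouw and
Tijdeman~\cite{CT73} reached the order $(\log n/\log\log n)^2$, and the
cube followed in~\cite{RST75}. In the other direction, Laishram and
Murty~\cite{LM12} proved that $g(n)<n^{0.46}$ for large $n$. Thus the
conjecture implies a bound for prime gaps beyond what is known under the
Riemann hypothesis. Laishram and Shorey~\cite{LS06} verified it for
$n<1.9\cdot10^{10}$.

\subsubsection{Unions of residue classes}

Lower bounds for the union of the classes $\ell_p$ are closely tied to the
arithmetic Kakeya conjecture; see Green and Ruzsa~\cite{GR19}. In the
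setting of Theorem~\ref{thm:union}, the Cauchy--Schwarz inequality gives
the exponent $2-2\alpha$.

Chen and Korsky~\cite{CK26} recently proved that every interval of length
$Cx^{4/3}/(\log x)^{1/3}$ contains distinct multiples of the primes up to
$x$, improving the exponent $3/2$ of Erd\H os and Pomerance~\cite{EP80}.
The count in their Lemma~2.1 also yields the exponent $1-\alpha/3$ for the
union when $\alpha\leq3/4$. The exponent in Theorem~\ref{thm:union} exceeds
both of these for $1/2<\alpha<3/4$.

Their argument passes to the midpoint of two terms of a progression, so it
uses the whole progression. An obstruction in Grimm's problem may contain
only a sparse part of each class. Theorem~\ref{thm:incidence} allows this.
Applied to whole classes, it recovers their exponent $4/3$.

\subsubsection{Relation to the present argument}

Degree reduction by random sampling is due to Guth and Katz~\cite{GK10},
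who used it for lines in space. Here divisibility takes the place of
counting roots on a line. The use of congruences to confine integer points
to an algebraic curve appears in the inverse sieve theorems of Helfgott and
Venkatesh~\cite{HV09} and Walsh~\cite{Wal14}. We follow Walsh in
constructing the curve by Siegel's lemma. The numerators in
Section~\ref{sec:numerators} select nearby Farey fractions, as in the large
sieve. The resulting union bound, of order $M^{1/2}K^{3/2}$, has the form
of Wolff's estimate for Kakeya sets~\cite{Wol95}.

The passage from incidences to Theorem~\ref{thm:main} follows the
established approach of~\cite{CT73,RST75}. It combines Hall's theorem,
Erd\H os's device of selecting a term of greatest valuation for each prime,
and linear forms in logarithms. We give the version needed here with proof.

\subsection{Organization}

Section~\ref{sec:overview} outlines the argument.
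Section~\ref{sec:lifts} constructs the rational points and their
congruences, and Section~\ref{sec:polynomials} uses them to bound the
number of intersecting pairs. Section~\ref{sec:incidences} proves
Theorems~\ref{thm:incidence} and~\ref{thm:union}.
Section~\ref{sec:hall} treats Hall obstructions, and
Section~\ref{sec:completion} proves Theorem~\ref{thm:main}.

\subsection{Notation}

The letters $p,q,s$ denote primes, and $\omega(x)$ is the number of
distinct prime divisors of $x$. Logarithms are natural unless a base is
shown. Constants implied by $\ll$, $\gg$, $\asymp$, and $O$ are absolute
unless a subscript indicates otherwise. We write $x_+=\max(x,0)$. Graphs
are finite and simple, with vertex set $V(G)$ and $e(G)$ edges.

The ring $\Z_{(s)}$ consists of the rationals whose denominators are not
divisible by $s$. For $F\in\Z[X,Y]$, the total degree is $\deg F$, and
$\norm F$ is the sum of the absolute values of the coefficients.

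\section{Overview of the proof}\label{sec:overview}

\subsection{The Hall obstruction}

Suppose that $g(n)<N\leq(\log n)^4$. By Hall's theorem, some subset of
$\{n+1,\ldots,n+N\}$ has fewer prime divisors in total than it has members.
Choose such a set minimally. A positive proportion of its members then have
at least $(\log n)^{1-o(1)}$ distinct prime divisors
(Proposition~\ref{prop:obstruction}). Subtracting $n$ turns divisibility by
$p$ into membership of the class $-n$ modulo $p$.
Theorem~\ref{thm:incidence} now gives
$(\log n)^{1-o(1)}\leq N^{1/4+o(1)}$.

\subsection{From intersections to congruences}

Choose a fraction $b_p/p$ for each prime. If $y\in\ell_p\cap\ell_q$ and
$\tau\in\Z$, consider the points
\[
 \Bigl(\frac{b_p}p,\ \frac{yb_p}p+\tau\Bigr),\qquad
 \Bigl(\frac{b_q}q,\ \frac{yb_q}q+\tau\Bigr).
\]
Up to an integer vertical translation, the first depends only on $p$ and
the second only on $q$. Their difference is $(qb_p-pb_q)(1,y)/(pq)$. Hence
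they are congruent modulo any prime divisor of $qb_p-pb_q$ other than $p$
and $q$.

When the fractions are close together, $O(K)$ translates for each prime
suffice. We obtain $O(MK)$ points, for which the natural interpolation
degree is $\sqrt{MK}$. This is also the threshold at which the congruences
begin to force further zeros.

\subsection{The ranges of primes}

Table~\ref{tab:ranges} shows how the primes are divided in the proof of
Theorem~\ref{thm:incidence}. Only the middle range uses auxiliary
polynomials.

\begin{table}[ht]
\centering
\caption{The ranges of primes in the incidence bound.}
\label{tab:ranges}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
Primes&Method&Place\\
\hline
$p\leq\sqrt N$&pairs of points&Section~\ref{sec:all-primes}\\
$\sqrt N<p\leq N$&pairs of classes&Proposition~\ref{prop:dyadic}\\
$p>N$&at most one point in a class&Section~\ref{sec:all-primes}\\
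\hline
\end{tabular}
\end{table}

\section{Lifts and congruences}\label{sec:lifts}

This section replaces intersections of residue classes by congruences
between rational points. Its conclusion is Lemma~\ref{lem:zeros}, which
limits the zeros of a polynomial among the neighbors of a point where it
does not vanish.

\subsection{The intersection graph}\label{sec:graph}

Throughout Sections~\ref{sec:lifts} and~\ref{sec:polynomials}, let
$N\geq10^6$ be an integer and let $P$ be a real number with
$\sqrt N\leq P\leq N$. Let $\cP$ be a set of $M\geq1$ primes in $(P,2P]$,
with arbitrary residues $a_p$. Put
\[
 K=\ceil{N/P},\qquad B=12N,\qquad
 r(y)=\abs{\{p\in\cP:y\in\ell_p\}}.
\]
Since $K\leq2N/P$ and $N\geq10^6$, for $p\in\cP$ we have
\begin{equation}\label{eq:sizes}
 \abs{\ell_p}\leq K,\qquad 3Kp\leq B,\qquad P/4\geq B^{1/3}.
\end{equation}
Distinct $p,q\in\cP$ satisfy $pq>N$, so $\ell_p$ and $\ell_q$ have at most
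one common element. When it exists, call it $y_{pq}$.

Fix a real number $\mu\geq1$. Let $G$ be the graph on $\cP$ in which $pq$
is an edge if $y_{pq}$ exists and $r(y_{pq})\leq\mu$. Thus
\begin{equation}\label{eq:edges}
 2e(G)=\sum_{\substack{y\in[N]\\r(y)\leq\mu}}r(y)\bigl(r(y)-1\bigr).
\end{equation}

\subsection{Choosing the numerators}\label{sec:numerators}

\begin{lemma}[Prime labels]\label{lem:numerators}
There are integers $0\leq b_p<p$, for $p\in\cP$, and a spanning subgraph
$G_0$ of $G$ with $e(G_0)\gg e(G)/\log N$, such that the following hold.
\begin{enumerate}
\item For every edge $pq$ of $G_0$, its \emph{label}
  $s_{pq}=\abs{qb_p-pb_q}$ is a prime in $(P/4,P/2]$.
\item If $p$ is not isolated in $G_0$, then $b_p\ne0$.
\item At each vertex, at most two edges of $G_0$ have any given label.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\theta$ uniformly in $[0,1)$ and set $b_p=\floor{\theta p}$. Let
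$G_0$ consist of the edges of $G$ that satisfy (1).

Fix distinct $p,q\in\cP$ and a prime $s\in(P/4,P/2]$. Take $0\leq b<p$ with
$qb\equiv s\pmod p$, and put $b'=(qb-s)/p\in\Z$. The interval
$[b/p,\,b/p+1/(4P))$ lies in $[0,1)$. For $\theta$ in this interval,
\[
 0\leq\theta p-b<\frac p{4P}\leq\frac12,\qquad
 0<\theta q-b'<\frac sp+\frac q{4P}<1.
\]
Hence $b_p=b$, $b_q=b'$, and $qb_p-pb_q=s$. This value is therefore taken
with probability at least $1/(4P)$. The events for different $s$ are
disjoint, and there are $\gg P/\log P$ primes in $(P/4,P/2]$. Each edge of
$G$ is thus retained with probability $\gg1/\log N$. Fix a value of
$\theta$ for which $e(G_0)$ is at least its expectation.

If $pq$ is retained, then $p\nmid s_{pq}$, since $0<s_{pq}<p$. This
gives (2). Moreover, $qb_p\equiv\pm s_{pq}\pmod p$ and $b_p$ is invertible
modulo $p$. A given label therefore leaves at most two possible residues
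for $q$ modulo $p$. Each has at most one representative in $(P,2P]$, which
proves (3).
\end{proof}

\subsection{The rational points}\label{sec:points}

Fix the numerators and the graph $G_0$ of Lemma~\ref{lem:numerators}. Let
$H$ be a nonempty subgraph of $G_0$ with minimum degree $\Delta\geq1$, and
put $T=K\abs{V(H)}$. A \emph{lift} of $p\in V(H)$ is a point
\[
 \Bigl(\frac{b_p}p,\ \frac{a_pb_p}p+j\Bigr)\in\Q^2,\qquad j\in\Z.
\]
Its first coordinate has exact denominator $p$. In particular, lifts of
different primes have different first coordinates.

For $i\in\{1,2,3\}$, let $Z_i$ be the set of lifts whose second coordinate
lies in $[-iK,iK]$. Each prime has $2iK$ or $2iK+1$ such lifts, so
\begin{equation}\label{eq:levels}
 \abs{Z_1}\geq2T,\qquad\abs{Z_2}\leq5T,\qquad\abs{Z_3}\leq7T.
\end{equation}
Also
\begin{equation}\label{eq:translate}
 Z_1+(0,j)\subseteq Z_2\qquad(j=0,1,\ldots,K-1).
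\end{equation}
If $z$ is a lift of $p$ and $pq$ is an edge of $H$, define
\[
 z_q=z+\Bigl(\frac{b_q}q-\frac{b_p}p\Bigr)(1,y_{pq}).
\]
We call these points the \emph{neighbors} of $z$.

\begin{lemma}[Neighbors of a lift]\label{lem:neighbors}
Let $z\in Z_i$ be a lift of $p$, where $i\in\{1,2\}$.
\begin{enumerate}
\item Each $z_q$ is a lift of $q$ and belongs to $Z_{i+1}$. Thus $z$ has at
  least $\Delta$ distinct neighbors, none on the vertical line through $z$.
\item The neighbors lie on at most $K$ lines through $z$, all defined over
  $\Q$. Every line through $z$ contains at most $\mu$ neighbors.
\item With $s=s_{pq}$, the coordinates of $z$ and $z_q$ lie in $\Z_{(s)}$,
  and those of $z-z_q$ lie in $s\Z_{(s)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=y_{pq}$. Since $y\equiv a_p\pmod p$, there is an integer $\tau$
with $z=(b_p/p,\,yb_p/p+\tau)$. Then $z_q=(b_q/q,\,yb_q/q+\tau)$, which is
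a lift of $q$ because $y\equiv a_q\pmod q$. We have
\begin{equation}\label{eq:difference}
 z-z_q=\pm\frac{s_{pq}}{pq}(1,y).
\end{equation}
The second coordinate of this vector has absolute value at most
$N/(2P)\leq K$. This proves (1).

The line joining $z$ to $z_q$ has slope $y_{pq}\in\ell_p$, so at most $K$
slopes occur. The neighbors with a given slope $y$ correspond to distinct
primes $q$ with $y\in\ell_q$. If there are any, their number is at most
$r(y)\leq\mu$. This proves (2). Finally, $s_{pq}\leq P/2$ divides neither
$p$ nor $q$, and (3) follows from~\eqref{eq:difference}.
\end{proof}

\begin{lemma}[Zeros among the neighbors]\label{lem:zeros}
Let $D\geq1$ be an integer, and let $F\in\Z[X,Y]$ satisfy $\deg F\leq D$
and $\norm F\leq B^{2D}$. If $z\in Z_2$ and $F(z)\ne0$, then $F$ vanishes
at no more than $18D$ neighbors of $z$.
\end{lemma}

\begin{proof}
Write $z=(b_p/p,u/p)$ with $u\in\Z$. By~\eqref{eq:sizes}, the integers
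$p,b_p,\abs u$ are at most $B$. Hence $p^DF(z)$ is a nonzero integer of
absolute value at most $\norm F B^D\leq B^{3D}$.

Suppose $F(z_q)=0$, and put $s=s_{pq}$. Lemma~\ref{lem:neighbors}(3) gives
$F(z)=F(z)-F(z_q)\in s\Z_{(s)}$, so $s$ divides $p^DF(z)$. If $F$ vanishes
at $m$ neighbors, Lemma~\ref{lem:numerators} supplies at least $m/2$
distinct such primes. Each exceeds $P/4\geq B^{1/3}$. Therefore
$B^{m/6}\leq B^{3D}$, and $m\leq18D$.
\end{proof}

\section{Auxiliary polynomials and intersecting pairs}
\label{sec:polynomials}

We retain the notation of Section~\ref{sec:lifts} and bound the minimum
degree of $H$. Section~\ref{sec:reduction} places all of $Z_2$ on a curve
of degree at most $\sqrt T$. Section~\ref{sec:factors} examines the factors
of its equation, and Section~\ref{sec:pairs} deduces the pair bound.

\subsection{Three classical tools}

We use the following forms of Siegel's
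lemma~\cite[Section~2.9]{BG06}, Mahler's inequalities~\cite{Mah62}, and
B\'ezout's theorem.

\begin{lemma}\label{lem:tools}
\leavevmode
\begin{enumerate}
\item A system of $m\geq1$ homogeneous linear equations in $v\geq2m$
  unknowns, with integer coefficients of absolute value at most $A\geq1$,
  has a nonzero integer solution whose entries have absolute value at
  most $vA$.
\item If $F$ divides a nonzero polynomial $Q$ in $\Z[X,Y]$ and
  $\deg Q\leq D$, then $\norm F\leq4^D\norm Q$.
\item Two nonzero coprime polynomials in $\Q[X,Y]$, of degrees $d$ and
  $d'$, have at most $dd'$ common zeros in $\Q^2$.
\end{enumerate}
\end{lemma}

For (1), the usual bound is $(vA)^{m/(v-m)}\leq vA$. For (2), the Mahler
measure $\mathsf M$ is multiplicative and is at least one on nonzero
integer polynomials. Thus
$\norm F\leq4^D\mathsf M(F)\leq4^D\mathsf M(Q)\leq4^D\norm Q$.

\subsection{Degree reduction}\label{sec:reduction}

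Put $D=\floor{\sqrt T}$, so that $D\geq1$ and $T/4\leq D^2\leq T$.

\begin{proposition}[A curve through the lifts]\label{prop:reduction}
Suppose $\Delta>10^5\sqrt T$. There is a nonzero $Q\in\Z[X,Y]$ of degree at
most $D$ that vanishes on $Z_2$, and every divisor $F$ of $Q$ in $\Z[X,Y]$
satisfies $\norm F\leq B^{2D}$.
\end{proposition}

\begin{proof}
\emph{Step 1: Sample the points.}
Form $R\subseteq Z_3$ by including each point independently with
probability $1/250$. By~\eqref{eq:levels} and Markov's inequality,
\[
 \Pr\{\abs R>T/16\}\leq\frac{7\cdot16}{250}<\frac12.
\]
Each $z\in Z_2$ has at least $\Delta$ neighbors in $Z_3$. By Chernoff's
inequality, the probability that at most $\Delta/500$ of them belong to $R$
is at most $e^{-\Delta/2000}$. The probability that this happens for some
$z\in Z_2$ is at most
\[
 5Te^{-\Delta/2000}\leq5\Delta^2e^{-\Delta/2000}<\frac12,
\]
since $\Delta>10^5$. We may therefore fix $R$ with
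$\abs R\leq T/16\leq D^2/4$, such that every point of $Z_2$ has more than
$\Delta/500>18D$ neighbors in $R$. In particular $R$ is nonempty.

\emph{Step 2: Interpolate on the sample.}
A polynomial of degree at most $D$ has $v=\binom{D+2}2$ coefficients, and
$2\abs R\leq v\leq3^D$. For $z=(b_p/p,u/p)\in R$, the condition
$p^DQ(z)=0$ is a linear equation in these coefficients. Its own
coefficients are the integers $p^{D-i-j}b_p^iu^j$ with $i+j\leq D$. They
have absolute value at most $B^D$, by~\eqref{eq:sizes}.
Lemma~\ref{lem:tools}(1) gives a nonzero $Q\in\Z[X,Y]$ vanishing on $R$,
with
\[
 \deg Q\leq D,\qquad\norm Q\leq v^2B^D\leq(9B)^D.
\]
By Lemma~\ref{lem:tools}(2), every divisor $F$ of $Q$ has
$\norm F\leq(36B)^D\leq B^{2D}$.

\emph{Step 3: Extend the vanishing.}
For every $z\in Z_2$, the polynomial $Q$ vanishes at more than $18D$
neighbors of $z$. Lemma~\ref{lem:zeros} forces $Q(z)=0$.
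\end{proof}

\subsection{Translating the factors}\label{sec:factors}

\begin{proposition}[The minimum degree]\label{prop:degree}
One has $\Delta\leq10^5\sqrt T+\mu$.
\end{proposition}

\begin{proof}
We may assume $\Delta>10^5\sqrt T$. Take $Q$ from
Proposition~\ref{prop:reduction}. Let $f_1,\ldots,f_m$ be its pairwise
nonproportional irreducible factors over $\Q$, each chosen primitive in
$\Z[X,Y]$. Put $d_i=\deg f_i$ and $Q_0=f_1\cdots f_m$. Then $Q_0$ vanishes
on $Z_2$ and $\sum_id_i\leq D$. By Gauss's lemma, $Q_0$ divides $Q$ in
$\Z[X,Y]$. Call $f_i$ \emph{stable} if $f_i(X,Y-j)$ divides $Q_0$ over $\Q$
for every $j=0,1,\ldots,K-1$.

\emph{Step 1: Find a point on a single stable factor.}
Suppose $f_i$ is not stable, and choose $0\leq j<K$ such that $f_i(X,Y-j)$
does not divide $Q_0$. This translate is irreducible, so it is coprime to
$Q_0$. If $z\in Z_1$ and $f_i(z)=0$, then $z+(0,j)$ is a zero of the
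translate. By~\eqref{eq:translate} it is also a zero of $Q_0$.
Lemma~\ref{lem:tools}(3) bounds the number of such $z$ by $d_iD$. Hence at
most $D^2$ points of $Z_1$ lie on factors that are not stable.

The same lemma shows that at most $\sum_{i<i'}d_id_{i'}\leq D^2/2$ rational
points lie on two different factors. Since
\[
 \tfrac32D^2<2T\leq\abs{Z_1},
\]
there is a point $z\in Z_1$ at which exactly one factor vanishes, and that
factor is stable. Call it $f$.

\emph{Step 2: Count the neighbors on the other factors.}
The polynomial $Q_0/f$ divides $Q$ in $\Z[X,Y]$ and is nonzero at $z$. By
Proposition~\ref{prop:reduction} and Lemma~\ref{lem:zeros}, it vanishes at
no more than $18D$ neighbors of $z$. All neighbors of $z$ lie in $Z_2$ and
are therefore zeros of $Q_0$. Thus $f$ vanishes at no fewer than
$\Delta-18D$ of them.

\emph{Step 3: Count the neighbors on the stable factor.}
If $\deg f=1$, its zero set is a line through $z$. It contains at most
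$\mu$ neighbors, by Lemma~\ref{lem:neighbors}(2).

Suppose $\deg f\geq2$. Then $f$ involves $Y$, since an irreducible
polynomial in $\Q[X]$ with a rational root is linear. We claim that the $K$
translates $f(X,Y-j)$, $0\leq j<K$, are pairwise nonproportional. They have
the same leading coefficient as polynomials in $Y$, so two proportional
translates would be equal. This would make $f$ periodic in $Y$, and hence
independent of $Y$. The claim follows. All $K$ translates are irreducible
and divide $Q_0$, so
\[
 K\deg f\leq D.
\]
Since $f$ is irreducible over $\Q$ and is not linear, it does not vanish
identically on any line defined over $\Q$. It therefore has at most
$\deg f$ zeros on each of the lines in Lemma~\ref{lem:neighbors}(2), and it
vanishes at no more than $K\deg f\leq D$ neighbors.

In both cases, Step 2 gives
$\Delta\leq18D+\max(\mu,D)\leq19\sqrt T+\mu$, which implies the stated
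bound.
\end{proof}

\subsection{The number of intersecting pairs}\label{sec:pairs}

\begin{theorem}[Intersections of bounded multiplicity]\label{thm:pairs}
In the setting of Section~\ref{sec:graph}, for every $\mu\geq1$,
\[
 \sum_{\substack{y\in[N]\\r(y)\leq\mu}}r(y)\bigl(r(y)-1\bigr)
 \ll M\bigl(\sqrt{MK}+\mu\bigr)\log N.
\]
\end{theorem}

\begin{proof}
Every nonempty subgraph of $G_0$ has a vertex of degree at most
$10^5\sqrt{MK}+\mu$. This is immediate if the subgraph has an isolated
vertex. Otherwise it follows from Proposition~\ref{prop:degree} and
$T\leq MK$. Deleting such vertices one at a time gives
\[
 e(G_0)\leq M\bigl(10^5\sqrt{MK}+\mu\bigr).
\]
Now apply Lemma~\ref{lem:numerators} and~\eqref{eq:edges}.
\end{proof}

\section{Incidence bounds}\label{sec:incidences}

We first dispose of the points of large multiplicity in one dyadic range of
primes. Summing over the ranges then proves Theorem~\ref{thm:incidence},
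and a single range gives Theorem~\ref{thm:union}.

\subsection{One dyadic range}

\begin{proposition}\label{prop:dyadic}
In the setting of Section~\ref{sec:graph}, every $S\subseteq[N]$ satisfies
\[
 I(S,\cP)\ll\abs S^{1/2}M^{3/4}K^{1/4}(\log N)^{1/2}+\abs S+M.
\]
\end{proposition}

\begin{proof}
Put $\mu=2\sqrt M$ and $W=\{y\in[N]:r(y)>\mu\}$. Write
$m_p=\abs{W\cap\ell_p}$ and $J=\sum_pm_p=\sum_{y\in W}r(y)$, so that
$\abs W\leq J/\mu$. Two distinct points belong to at most one common class.
By the Cauchy--Schwarz inequality,
\[
 \frac{J^2}M\leq\sum_pm_p^2\leq J+\abs W^2\leq J+\frac{J^2}{4M}.
\]
Thus $J\leq4M/3$.

For the other points, use $r\leq1+(r-1)_+$ and $(r-1)_+^2\leq r(r-1)$,
which hold for integers $r\geq0$. A second application of Cauchy--Schwarz
gives
\[
 \sum_{y\in S\setminus W}r(y)\leq\abs S+
 \biggl(\abs S\sum_{y\in[N]\setminus W}r(y)\bigl(r(y)-1\bigr)\biggr)^{1/2}.
\]
Since $\mu\leq2\sqrt{MK}$, Theorem~\ref{thm:pairs} bounds the inner sum by
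$O(M^{3/2}K^{1/2}\log N)$. Adding $J$ proves the proposition.
\end{proof}

\subsection{All primes}\label{sec:all-primes}

\begin{proof}[Proof of Theorem~\ref{thm:incidence}]
For $N<10^6$, the trivial bound $I(S,\cP)\leq N\abs\cP$ suffices. Assume
$N\geq10^6$, and write $t=\abs S$, $m=\abs\cP$, and
$m_p=\abs{S\cap\ell_p}$.

The primes greater than $N$ contribute at most $m$. A nonzero difference of
two elements of $[N]$ has at most $\log_2N$ prime divisors, so
$\sum_pm_p(m_p-1)\leq t^2\log_2N$. Consequently
\[
 \sum_{\substack{p\in\cP\\p\leq\sqrt N}}m_p
 \leq m+\Bigl(\sqrt N\sum_pm_p(m_p-1)\Bigr)^{1/2}
 \ll m+tN^{1/4}(\log N)^{1/2}.
\]

Divide the remaining primes among $O(\log N)$ intervals $(P_i,2P_i]$, where
$P_i=2^i\sqrt N\leq N$ and $i\geq0$. Let $M_i$ be the number assigned to
the $i$th interval, and put $K_i=\ceil{N/P_i}$. Chebyshev's estimate gives
$M_iK_i\ll N/\log N$. By Proposition~\ref{prop:dyadic}, this interval
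contributes
\[
 \ll(tM_i)^{1/2}N^{1/4}(\log N)^{1/4}+t+M_i.
\]
Since $\sum_iM_i\leq m$, we have $\sum_iM_i^{1/2}\ll(m\log N)^{1/2}$. The
total from these intervals is therefore
\[
 \ll(tm)^{1/2}N^{1/4}(\log N)^{3/4}+t\log N+m.
\]
Each of the three contributions is $O((t+m)N^{1/4}(\log N)^{3/4})$.
\end{proof}

\subsection{The union of the classes}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Put $P=N^\alpha$, let $\cP$ be the set of primes in $(P,2P)$, and let $U$
be the union of their classes. Then $M\asymp P/\log N$ and $K\asymp N/P$.
For large $N$, every class has at least $\floor{N/(2P)}\gg K$ elements.
Proposition~\ref{prop:dyadic} gives
\[
 MK\ll I(U,\cP)\ll\abs U^{1/2}M^{3/4}K^{1/4}(\log N)^{1/2}+\abs U+M.
\]
As $K$ tends to infinity, the last term can be absorbed on the left. Hence
\[
 \abs U\gg\min\Bigl\{MK,\ \frac{M^{1/2}K^{3/2}}{\log N}\Bigr\}
 \gg\min\Bigl\{\frac N{\log N},\ \frac{N^{3/2-\alpha}}{(\log N)^{3/2}}\Bigr\}.
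\]
The second entry is the smaller one, since $\alpha\geq1/2$.
\end{proof}

\section{Hall obstructions and prime powers}\label{sec:hall}

This section shows that a failure of distinct prime representatives
produces many incidences. The only difficulty is that a large integer with
small prime divisors may be nearly a prime power. Throughout, $n$ is
sufficiently large, and
\[
 L=\log n,\qquad\lambda=\log\log n,\qquad 2\leq N\leq L^4.
\]

\subsection{Integers close to prime powers}

We need the following consequence of Matveev's
theorem~\cite[Corollary~2.3]{Mat00}.

\begin{lemma}[Three logarithms]\label{lem:matveev}
There is an absolute constant $C_0\geq1$ with the following property. For
$i=1,2,3$, let $\gamma_i$ be a positive rational whose numerator and
denominator are at most $A_i$, where $A_i\geq3$. Let $e_i$ be integers with
$\abs{e_i}\leq E$, where $E\geq3$. If
$\gamma_1^{e_1}\gamma_2^{e_2}\gamma_3^{e_3}\ne1$, then
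\[
 \log\abs{\gamma_1^{e_1}\gamma_2^{e_2}\gamma_3^{e_3}-1}
 \geq-C_0\log A_1\log A_2\log A_3\log E.
\]
\end{lemma}

With this constant, put
\begin{equation}\label{eq:kappa}
 \kappa=\frac{L}{256C_0\lambda^4}.
\end{equation}

\begin{lemma}\label{lem:powers}
At most one member of $\{n+1,\ldots,n+N\}$ can be written as $up^a$, with
$p\leq N$ prime and integers $a\geq0$ and $1\leq u\leq N^\kappa$.
\end{lemma}

\begin{proof}
Suppose $x=up^a$ and $x'=u'q^b$ are two such members, with $x>x'$. Then
\[
 0<\frac u{u'}\,p^aq^{-b}-1=\frac{x-x'}{x'}\leq\frac Nn.
\]
For large $n$, we have $\kappa\geq1$ and $a,b\leq\log_2(2n)\leq L^2$. Apply
Lemma~\ref{lem:matveev} with $A_1=L^{4\kappa}$, $A_2=A_3=L^4$, and $E=L^2$.
It gives
\[
 L-4\lambda\leq\log(n/N)
 \leq C_0(4\kappa\lambda)(4\lambda)^2(2\lambda)=L/2,
\]
which is false for large $n$.
\end{proof}

\subsection{A minimal obstruction}

For a finite set $\mathcal A$ of positive integers, let $\cP(\mathcal A)$
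be the set of primes dividing at least one of its members. Call
$\mathcal A$ \emph{deficient} if $\abs{\cP(\mathcal A)}<\abs{\mathcal A}$.
By Hall's theorem~\cite{Hal35}, a finite set of positive integers can be
assigned distinct prime divisors if and only if it has no deficient subset.

\begin{proposition}[Prime divisors of an obstruction]
\label{prop:obstruction}
If $g(n)<N$, there is a deficient set
$\mathcal A\subseteq\{n+1,\ldots,n+N\}$ such that
\[
 \sum_{x\in\mathcal A}\omega(x)\geq\frac\kappa4\abs{\mathcal A}.
\]
\end{proposition}

\begin{proof}
Choose an inclusion-minimal deficient subset $\mathcal A$ of the interval,
and put $t=\abs{\mathcal A}$. Its members exceed one, so $t\geq2$. Every
$p\in\cP(\mathcal A)$ divides at least two members: otherwise, deleting the
only member divisible by $p$ would leave a deficient set. In particular
$p<N$.

For each $p\in\cP(\mathcal A)$, select a member $x_p\in\mathcal A$
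divisible by the greatest power of $p$. If $x\in\mathcal A\setminus\{x_p\}$
and $p^a\mid x$, then $p^a$ divides the nonzero integer $x-x_p$. Hence
$p^a<N$.

There are at most $t-1$ primes, so at most $(t-1)/2$ members are selected
twice or more. At least $(t+1)/2$ members are therefore selected at most
once. Write each such member as $x=up^a$, where $p$ is the prime selecting
it and $p\nmid u$. If no prime selects it, take $p=2$, $a=0$, and $u=x$. In
either case every prime power dividing $u$ is less than $N$, so
$u\leq N^{\omega(x)}$.

By Lemma~\ref{lem:powers}, at most one of these members has
$\omega(x)<\kappa$. Thus at least $(t-1)/2\geq t/4$ members satisfy
$\omega(x)\geq\kappa$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of Theorem 1.1}}
\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be sufficiently large, and put $N=g(n)+1$. Since $g(n)\geq1$, we
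have $2\leq N\leq2g(n)$. If $N>L^4$, the assertion holds. Otherwise take
$\mathcal A$ from Proposition~\ref{prop:obstruction}, and set
\[
 S=\{x-n:x\in\mathcal A\}\subseteq[N],\qquad
 \cP=\cP(\mathcal A),\qquad a_p=-n\quad(p\in\cP).
\]
For $x\in\mathcal A$, we have $x-n\in\ell_p$ exactly when $p\mid x$. Also
$\abs\cP<\abs S$. Proposition~\ref{prop:obstruction} and
Theorem~\ref{thm:incidence} give
\[
 \frac\kappa4\abs S\leq\sum_{x\in\mathcal A}\omega(x)=I(S,\cP)
 \ll\abs S\,N^{1/4}(\log N)^{3/4}.
\]
Using $\log N\leq4\lambda$ and~\eqref{eq:kappa}, we conclude that
\[
 2g(n)\geq N\gg\frac{\kappa^4}{\lambda^3}
 \gg\frac{(\log n)^4}{(\log\log n)^{19}}.\qedhere
\]
\end{proof}

\end{document}
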